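\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{que}{Question}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\interior}{\operatorname{int}}

\title[Cw-hyperbolicity beyond finite intersections]{Continuum-wise hyperbolicity on surfaces beyond finite intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: Primary 37B45; Secondary 37E30.}
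\keywords{cw-hyperbolicity, classification, pseudo-Anosov, local product structure.}

\begin{document}

\begin{abstract}
Arruda, Carvalho, Oprocha and Sarmiento proved that a cw-hyperbolic surface homeomorphism whose local stable and unstable continua have finite intersections is conjugate to an affine model on the torus or the sphere. We show that the finiteness hypothesis can be replaced by a condition on the stable continua alone: it suffices that they are arcs. We then show that it cannot be dropped. Every pseudo-Anosov homeomorphism, with spines allowed, is a uniform limit of cw-hyperbolic homeomorphisms that have infinite local intersections and local stable continua that are not locally connected. In particular, every closed surface carries a cw-hyperbolic homeomorphism. This answers two questions of Arruda, Carvalho and Sarmiento.
\end{abstract}

\maketitle

\section{Introduction}

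On surfaces, topological forms of hyperbolicity tend to be rigid. Hiraide \cite{Hi} and Lewowicz \cite{L} showed that expansive surface homeomorphisms are pseudo-Anosov. Among them, only the Anosov maps of the torus have a local product structure, because near a singularity with three or more prongs there are stable and unstable leaves that miss each other. In this paper all surfaces are closed and connected, and a pseudo-Anosov homeomorphism may have spines (1-prongs) or no singularities at all.

Kato \cite{K1,K2} weakened expansiveness by asking only that non-trivial continua grow under iteration. Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} combined this with a local product structure for stable and unstable continua. They called the resulting property \emph{continuum-wise hyperbolicity} (cw-hyperbolicity), and proved that it implies shadowing and a spectral decomposition. The basic non-expansive example is the quotient of a toral Anosov automorphism by $x\mapsto -x$, a map of the sphere with four spines.

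The structure theory on surfaces has been developed under an additional hypothesis, cw$_F$-hyperbolicity, which requires local stable and unstable continua to meet in finite sets. Under it, Arruda, Carvalho and Sarmiento \cite{ACS} proved that these continua are arcs. They asked whether some cw-hyperbolic surface homeomorphism fails to be cw$_2$-hyperbolic, and whether cw-hyperbolicity alone makes local stable continua locally connected \cite[Questions 1 and 3]{ACS}. Recently, Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS} classified the cw$_F$-hyperbolic surface homeomorphisms. They are the pseudo-Anosov maps all of whose singularities are spines, they are conjugate to affine models, and they exist only on the torus and the sphere.

\begin{que}
Does this classification hold for all cw-hyperbolic surface homeomorphisms? If not, what can replace the finiteness of intersections?
\end{que}

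Our first result extends the classification. Its condition (1) says nothing about unstable continua or about the size of intersections.

\begin{mainthm}\label{thm:rigid}
For a cw-hyperbolic surface homeomorphism $f$, the following are equivalent:
\begin{enumerate}
\item for some $\eps>0$, every local stable continuum $C^s_\eps(x)$ is an arc;
\item for some $\eps>0$, every local unstable continuum $C^u_\eps(x)$ is an arc;
\item $f$ is cw$_2$-hyperbolic;
\item $f$ is cw$_F$-hyperbolic;
\item $f$ is conjugate to an Anosov automorphism of $\T^2$, or to the map induced on $\mathbb S^2=\T^2/\pm$ by $x\mapsto Ax+p$, with $A\in GL(2,\Z)$ hyperbolic and $2p\in\Z^2$.
\end{enumerate}
\end{mainthm}

The new implications are $(1)\Rightarrow(3)$ and $(2)\Rightarrow(3)$. Our second and principal result shows that, with no extra hypothesis, both the classification and the restriction on the surface fail.

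\begin{mainthm}\label{thm:flex}
Let $f_0\colon S\to S$ be a pseudo-Anosov homeomorphism, and let $Q$ be a non-empty finite invariant set containing its singularities. Then $f_0$ is a uniform limit of cw-hyperbolic homeomorphisms $f$ that agree with $f_0$ on $Q$ and satisfy, for every $q\in Q$ and every sufficiently small $\eps>0$:
\begin{enumerate}
\item $C^s_\eps(q)\cap C^u_\eps(q)$ is infinite;
\item neither $C^s_\eps(q)$ nor $C^u_\eps(q)$ is locally connected.
\end{enumerate}
In particular, every closed surface, orientable or not, admits a cw-hyperbolic homeomorphism that is not cw$_F$-hyperbolic.
\end{mainthm}

Thus Question 1 of \cite{ACS} has a positive answer and Question 3 a negative one. By \cite[Theorem 2.1]{ACCV}, every closed surface also carries a cw-expansive homeomorphism with the L-shadowing property. Cw-expansive surface homeomorphisms with stable sets that are not locally connected were constructed earlier by Artigue \cite{Ar1} and by Sarmiento, Danton and Val\'erio \cite{SDV}. The difficulty here is to obtain the product structure.

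We repair the product structure at a singularity by twisting along a small polygon around it, so that all stable and unstable continua leaving the polygon cross. This creates new singularities. They are harmless at the present scale, and are repaired later at smaller scales. The iterates of the polygon become long, however, and produce long folds that could destroy earlier repairs. We prevent this by choosing the sides so that all long folds turn near $Q$, where previous twists already force stable and unstable continua to cross.

The construction uses several known ideas. The twisted system is built from an inverse limit of a set-valued map \cite{IM}, which is recognized as a surface by Brown's theorem \cite{Br}, as in the Barge--Martin construction \cite{BM}. Collapsing continua to obtain cw-expansive quotients appears in \cite{AAV}. The intermediate maps resemble the generalized pseudo-Anosov maps of \cite{CH}.

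\vspace{0.3cm}
\noindent\textbf{Organization of the paper.}
Section 2 contains the definitions and the proof of Theorem \ref{thm:rigid}. Section 3 introduces the twist along a polygon. In Section 4 we force crossings near $Q$ and use them to find polygons with controlled sides. Section 5 iterates the construction and proves Theorem \ref{thm:flex}.

\section{Stable arcs and finite intersections}

In this section we prove Theorem \ref{thm:rigid}. Throughout, $S$ is a surface with a Riemannian distance $d$. Statements about stable objects have unstable counterparts, obtained by reversing time, and we use both.

\begin{definition}[Local stable/unstable continua]
For a homeomorphism $f\colon S\to S$, let $C^s_\eps(x)$ be the component of $x$ in
$$\{y\in S:\ d(f^n(x),f^n(y))\le\eps\text{ for all }n\ge0\}.$$
The set $C^u_\eps(x)$ is defined in the same way with $n\le0$.
\end{definition}

\begin{definition}[cw-hyperbolicity]
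We say that $f$ is \emph{cw-expansive}, with constant $c>0$, if every continuum $C$ with $\diam f^n(C)\le c$ for all $n\in\Z$ is a point. It is \emph{cw-hyperbolic} if, in addition, it has the \emph{cw-local-product-structure}: for each $\eps>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $C^s_\eps(x)\cap C^u_\eps(y)\ne\emptyset$. A cw-hyperbolic $f$ is \emph{cw$_F$-hyperbolic} (\emph{cw$_2$-hyperbolic}) if, for some $\eps>0$, all the sets $C^s_\eps(x)\cap C^u_\eps(x)$ are finite (have at most two points).
\end{definition}

\begin{definition}[Stable continua and joined points]
A continuum $C$ is \emph{stable} if $\diam f^n(C)\to0$ as $n\to+\infty$, and \emph{unstable} if this holds as $n\to-\infty$. Points $x$ and $y$ are \emph{joined in} a set $O$ if $O$ contains a stable continuum through $x$ and an unstable continuum through $y$ that intersect.
\end{definition}

The next lemma is a locally uniform version of standard facts \cite{K1,K2,Ar2}.

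\begin{lemma}\label{lem:basic}
Let $f_0$ be cw-expansive with constant $c$. There are $\delta_0\in(0,c)$ and a $C^0$ neighborhood $\mc N$ of $f_0$ such that, for $f\in\mc N$ and every continuum $C$:
\begin{enumerate}
\item if all iterates of $C$ have diameter at most $c$, then $\diam C<c/2$;
\item if $f^k(C)$ and $f^l(C)$ have diameter at most $\delta_0$, then $\diam f^i(C)\le c$ for $k\le i\le l$.
\end{enumerate}
Let $\mc E$ be the set of $f\in\mc N$ that are cw-expansive with constant $c$. For $f\in\mc E$:
\begin{enumerate}\setcounter{enumi}{2}
\item given $\eta>0$, there is $n$ such that every continuum $C$ with $\diam f^i(C)\le c$ for $|i|\le n$ has diameter less than $\eta$;
\item every point lies in a stable continuum of diameter greater than $\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (3) follows by taking Hausdorff limits. In particular, there is $n_0$ such that every continuum $C$ with $\diam C\ge c/2$ satisfies $\diam f_0^i(C)>c$ for some $|i|\le n_0$. By compactness this persists on a neighborhood $\mc N$, which gives (1).

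Shrink $\mc N$ and choose $\delta_0$ so that $\diam C\le\delta_0$ implies $\diam f^i(C)<c$ for $|i|\le n_0$. If (2) failed, some subcontinuum $C'$ would have $\max_{k\le i\le l}\diam f^i(C')=c$. The maximum would be attained more than $n_0$ steps away from $k$ and $l$, contrary to the choice of $n_0$.

By \cite[Theorem 1.6]{K2}, the diameters of the continua $C^s_{c/2}(y)$, $y\in S$, have a positive lower bound. They are stable by (3). By (2) and (3), $f^{-n}(C^s_{c/2}(f^n(x)))$ has diameter greater than $\delta_0$ for large $n$. This proves (4).
\end{proof}

Call a continuum \emph{small} if its diameter is at most $\delta_0$. We will use the following consequences freely, for $f\in\mc E$. A small continuum is stable exactly when all its forward iterates have diameter at most $c$, and small stable continua shrink uniformly. If $f_k\to f$ in $\mc E$, then Hausdorff limits of small stable continua of $f_k$ are stable for $f$. A continuum that is both stable and unstable is a point. Given $\eps>0$, every stable continuum through $x$ of sufficiently small diameter lies in $C^s_\eps(x)$. Hence the cw-local-product-structure is equivalent to the following condition at every $z\in S$:
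\begin{equation}\label{eq:join}
\begin{gathered}
\text{for each neighborhood $O$ of $z$,}\\
\text{any two points close enough to $z$ are joined in $O$.}
\end{gathered}
\end{equation}

We can now state the main result of the section.

\begin{theorem}\label{thm:arcs}
Let $f$ be a cw-hyperbolic surface homeomorphism whose non-trivial stable continua are arcs. Then $f$ is cw$_2$-hyperbolic.
\end{theorem}

\begin{proof}
Fix $p\in S$. By compactness, it suffices to find a neighborhood of $p$ in which any stable continuum meets any unstable continuum at most twice.

Take a closed disk around $p$ of diameter less than $\delta_0$. If $p$ is interior to some stable arc, let $\Omega$ be this disk. Otherwise, let $\Omega$ be its double cover branched at $p$, and call a continuum in $\Omega$ stable or unstable if its projection is. In the second case every stable arc through $p$ ends at $p$, so its preimage is an arc. In both cases the following hold in $\Omega$.
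\begin{itemize}
\item[(a)] Non-trivial stable continua are arcs, $p$ is interior to one of them, and every point is connected to $\partial\Omega$ by a stable continuum.
\item[(b)] Each of the two families of continua is closed under Hausdorff limits and connected finite unions. A stable and an unstable continuum have totally disconnected intersection.
\item[(c)] Condition \eqref{eq:join} holds at every interior point $z\ne p$.
\end{itemize}
It follows that unstable continua are nowhere dense, and that a compact set contains a maximal stable and a maximal unstable continuum through each of its points. Also,
\begin{equation}\label{eq:nobranch}
\text{a stable continuum meeting a stable arc, but not its endpoints, lies in it.}
\end{equation}

By the Schoenflies theorem, choose coordinates in which $p=(0,0)$, the segment $s=[-4,4]\times\{0\}$ is stable, and $[-4,4]\times[-1,1]\subset\interior\Omega$. We write $x$ for the abscissa. For $-3\le t<t'\le3$, let $R(t,t')=[t,t']\times[-1,1]$. A \emph{plaque} of this rectangle is a maximal stable continuum in it, and it is \emph{full} if it meets both vertical sides.

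By (b) and \eqref{eq:nobranch}, plaques through points close to $s$ are uniformly close to $s$. By (a), each of them meets a vertical side. The points whose plaques meet a given side form a closed set. Hence every path close to $s$ that connects the vertical sides contains a point with a full plaque.

\begin{claim}\label{cl:full}
If $-2\le t_0<x_0<t_0'\le2$, then all plaques of $R(t_0,t'_0)$ passing close enough to $(x_0,0)$ are full.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise, after a reflection, there are points $w_n\to(x_0,0)$ whose plaques miss the right side. Fix $t\in(t_0,x_0)$ and $t'\in(t'_0,3)$, and work in $R(t,t')$. The plaque of $w_n$ still misses the right side, so it meets the left side at a point $a_n\to(t,0)$. Let $a_n^-$ and $a_n^+$ be the nearest points of the left side, below and above $a_n$, that have full plaques. They also converge to $(t,0)$.

The points $a_n^\pm$ lie in the same plaque $K$. Otherwise, the region between their plaques would contain a path from $a_n$ to the right side, hence a full plaque, and this plaque would meet the left side between $a_n^-$ and $a_n^+$. The subarc of $K$ from $a_n^-$ to $a_n^+$ has to go around the plaque of $w_n$, so it reaches the abscissa of $w_n$.

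Choose $r_n\in K$ on the right side. Let $z_n$ be the one among $a_n^-,a_n^+,r_n$ that lies between the other two on the arc $K$. Along a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $z_n\to(t,0)$, and $z_n$ lies on a stable arc in $\{x\ge t\}$ whose endpoints have abscissa at least $x_0-o(1)$;
\item[(ii)] $z_n\to(t',0)$, and $z_n$ lies on a stable arc in $\{x\le t'\}$ whose endpoints have abscissa less than $x_0$.
\end{itemize}
So either there are points as in (i) for every $t\in(t_0,x_0)$, or there are points as in (ii) for every $t'\in(t_0',3)$. We treat the first case; the second is symmetric.

Choose a closed round disk $O\subset(t_0,x_0)\times(-1,1)$, centered on $s$, with $p\notin O$. Let $u$ be the maximal unstable continuum in $O$ through its center. Since $u\cap s$ is totally disconnected, there is a non-trivial segment $[t_1,t_2]\times\{0\}\subset\interior O$ that meets $u$ only at $y=(t_1,0)$. Take $t>t_1$ close to $t_1$, and points $z_n$ as in (i). By (c), $z_n$ and $y$ are joined in $O\cap\{x\le t_2\}$ for large $n$. The unstable continuum involved lies in $u$. The stable one lies in $\{x\ge t\}$ by \eqref{eq:nobranch}, and it approaches $s$ as $n\to\infty$. Thus $u$ meets $[t,t_2]\times\{0\}$, a contradiction.
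\end{proof}

Apply the claim to $R(-2,3/2)$ and $R(-3/2,2)$. For small $r>0$, every $w\in R_0=[-1,1]\times[-r,r]$ is connected by a stable arc to $\{x=-2\}$ in the first rectangle, and to $\{x=2\}$ in the second. Stop both arcs when they first reach these lines. Neither contains the other, so together they form a stable cross-cut $K_w$ of $R(-2,2)$ through $w$. By (a), two such cross-cuts with a common interior point coincide. They are therefore linearly ordered by height. Among those meeting a non-empty compact subset of $R_0$ there is a highest one, since otherwise the open regions below them would cover the set with no finite subcover.

Suppose that a stable continuum $C^s$ and an unstable continuum $C^u$ in $\interior R_0$ meet more than once. Their intersection is disconnected, so by Janiszewski's theorem the complement of $C^s\cup C^u$ has a bounded component $\Delta\subset\interior R_0$. Let $K$ be the cross-cut containing $C^s$. Choose $w\in\Delta$ outside $K$ and outside the maximal unstable continua of $R_0$ that contain $C^u$ and $p$. Say that $w$ is above $K$.

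The maximal unstable continuum $F$ through $w$ in $\overline\Delta$ misses $C^u$ and $p$. Let $z\in F$ lie on the highest cross-cut meeting $F$. Then $z\notin C^s\cup C^u$, so $z\in\Delta$. By (c), some point $z'$ above $K_z$ is joined to $z$ in $\Delta$. Hence $F$ meets $K_{z'}$, a contradiction.

So stable and unstable continua in $\interior R_0$ meet at most once. In the branched case, a stable arc near $p$ has a lift, and the preimage of an unstable continuum has at most two components. This gives at most two intersections in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Every stable continuum has an iterate inside some $C^s_\eps(x)$. So Theorem \ref{thm:arcs}, applied to $f$ and $f^{-1}$, gives $(1)\Rightarrow(3)$ and $(2)\Rightarrow(3)$. Clearly $(3)\Rightarrow(4)$. That (4) implies (1) and (2) is \cite[Proposition 2.13]{ACS}, and $(4)\Leftrightarrow(5)$ is given by \cite[Theorems 1 and 2]{ACOS}.
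\end{proof}

\section{Twisting along stable/unstable polygons}

In this section we define the perturbation used to prove Theorem \ref{thm:flex}. Fix $f_0$ and $Q$ as in that theorem.

The map $f_0$ is cw-expansive. Indeed, a non-trivial continuum contains a subcontinuum in a foliated rectangle with non-trivial projection to one of the sides. In one time direction its iterates approach long leaf segments, whose diameters are bounded below. Fix $c$, $\delta_0$, $\mc N$ and $\mc E$ as in Lemma \ref{lem:basic}. From now on, maps in $\mc E$ are also required to agree with $f_0$ on $Q$. We take $c$ and $\mc N$ so small that each Jordan curve of diameter at most $c$ bounds a closed disk of diameter at most $2c$, its \emph{inside}, and that the maps $f^{\pm1}$, $f\in\mc N$, take insides to insides whenever the image curve also has diameter at most $c$.

\begin{definition}[Admissible maps]
A \emph{box} is an embedded square whose horizontal segments are stable and whose vertical segments are unstable. A point is \emph{regular} if it is interior to a box. A map $f\in\mc E$ is \emph{admissible} if all points outside a set $\Sigma$ are regular, where $\Sigma$ is the union of $Q$ and finitely many orbits that converge to $Q$ in both time directions. We regard $\Sigma$ as part of the data.
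\end{definition}

Thus $f_0$ is admissible, with $\Sigma=Q$. The horizontal segments of a box shrink uniformly. So the projection of a stable continuum in a box to a vertical side is both stable and unstable, and the continuum is horizontal. Consequently, the boxes define two transverse $C^0$ foliations on $S\setminus\Sigma$, and every stable or unstable arc disjoint from $\Sigma$ lies in the interior of a box.

\begin{definition}[Twisting systems]
Let $f$ be admissible. A \emph{polygon} is a Jordan curve in $S\setminus\Sigma$, of diameter at most $c$, which is a concatenation $\alpha_0\beta_0\cdots\alpha_{\ell-1}\beta_{\ell-1}$ of non-trivial stable arcs $\alpha_i$ and unstable arcs $\beta_i$. Let $\Gamma$ be a finite union of polygons with pairwise disjoint insides. Write $D$, $\alpha$ and $\beta$ for the unions of the insides, of the stable sides and of the unstable sides. We call $\Gamma$ a \emph{twisting system} if
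\begin{itemize}
\item[(T1)] $f^j(\alpha)$ and $f^{-j}(\beta)$ are disjoint from $\Gamma$ for all $j\ge1$;
\item[(T2)] $f^j(\alpha)$ and $f^{-j}(\beta)$ accumulate only on $Q$ as $j\to\infty$.
\end{itemize}
Its \emph{mesh} is the largest diameter of a component of $D$. We put
$$E^s=\bigcup_{j\ge1}f^j(\alpha),\qquad E^u=\bigcup_{j\ge1}f^{-j}(\beta).$$
\end{definition}

We describe the twist for one polygon, and perform it on every component of $\Gamma$. Parametrize the polygon by $\gamma\colon\R/2\ell\Z\to S$, with $\alpha_i=\gamma([2i,2i+1])$ and $\beta_i=\gamma([2i+1,2i+2])$. Let $m=20\ell$. Cut $S$ along the polygon and insert the cylinder
$$Z=\{(\theta,\theta')\in\R^2:\ 0\le\theta'-\theta\le2m\}\big/\,\Z(2\ell,2\ell),$$
gluing $(\theta,\theta)$ to the outer copy of $\gamma(\theta)$ and $(\theta,\theta+2m)$ to the inner copy. We obtain a surface $G$ with $G\setminus Z=S\setminus\Gamma$. Define $p^\pm\colon G\to S$ as the identity outside $Z$, and by
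$$p^-(\theta,\theta')=\gamma(\theta),\qquad p^+(\theta,\theta')=\gamma(\theta').$$
Both maps are continuous surjections with connected fibers.

A \emph{chain} is a finite or infinite sequence $(w_n)$ in $G$ with $p^-(w_{n+1})=f(p^+(w_n))$. So a chain follows $f$, but when it lands on a polygon it may jump to any point of that polygon. Let $X\subset G^\Z$ be the space of bi-infinite chains. By (T1), for $w\in X$ and $j\ge1$,
\begin{equation}\label{eq:visits}
p^+(w_n)\in\alpha\ \Rightarrow\ w_{n+j}\in f^j(\alpha),\qquad p^-(w_n)\in\beta\ \Rightarrow\ w_{n-j}\in f^{-j}(\beta).
\end{equation}
In these cases $n$ is, respectively, the last and the first visit of $w$ to $Z$.

Let $a\colon\R\to\R$ be the continuous function with $a(0)=0$ that has slope $1$ on the intervals $[2i,2i+1]$ and is constant on the intervals $[2i+1,2i+2]$. Let $u(\theta)=\theta-a(\theta)$. On $Z$ we write $a=a(\theta)$ and $u=u(\theta')$. Then $a\in\Z$ means $p^-\in\beta$, and $u\in\Z$ means $p^+\in\alpha$. The map $(a,u)$ sends $Z$ onto the annulus
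$$\mc A=\bigcup_{i\in\Z}\,[i,i+1]\times[i,i+m]\ \Big/\ \Z(\ell,\ell),$$
and it sends the boundary circles of $Z$ homeomorphically onto two staircases. Their vertices are called \emph{corners}.

Let $\overline G$ be obtained from $G$ by collapsing each fiber of $(a,u)$ and each of the arcs $f^j(\alpha_i)$ and $f^{-j}(\beta_i)$, $j\ge1$. These arcs are pairwise disjoint by (T1), and their diameters tend to zero, so the decomposition is upper semicontinuous. We denote classes by a bar, and put
$$\pi\colon X\to\overline G^{\,\Z},\quad \pi(w)=(\overline w_n)_{n\in\Z},\qquad S'=\pi(X).$$
The \emph{twist of $f$ along $\Gamma$} is the shift $f'\colon S'\to S'$. Let $\rho\colon S'\to\overline G$ be the zeroth coordinate. The orbits in $\Sigma$ avoid $\Gamma$, so they define orbits of $f'$. By \eqref{eq:visits}, each corner has a single preimage under $\rho$. Let $\Sigma'$ consist of the orbits coming from $\Sigma$ and the orbits of these preimages.

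The goal of this section is the following statement.

\begin{theorem}\label{thm:twist}
Let $f$ be admissible and $\eta>0$. If the mesh of $\Gamma$ is small enough, then $S'$ can be identified with $S$ in such a way that
\begin{equation}\label{eq:close}
d(\pi(w),p^\pm(w_0))<\eta\quad\text{for all }w\in X,
\end{equation}
and that $f'$ is $\eta$-close to $f$ and admissible, with exceptional set $\Sigma'$.
\end{theorem}

A \emph{near-homeomorphism} is a uniform limit of homeomorphisms. We use two classical theorems. First, if all bonding maps of an inverse sequence of compact metric spaces are near-homeomorphisms, then so are the projections from its limit \cite{Br}. Second, the quotient map of an upper semicontinuous decomposition of a surface into points, arcs and closed disks is a near-homeomorphism \cite{RS,Y}; see also \cite[Section 25]{Da}.

\begin{lemma}\label{lem:surface}
The map $\rho$ is a near-homeomorphism. If the mesh is small enough, then $S'$ can be identified with $S$ so that \eqref{eq:close} holds and each point of $Q$ corresponds to itself.
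\end{lemma}

\begin{proof}
If $x$ and $f^j(x)$ lie in $\Gamma$, with $j\ge1$, then by (T1) the first is interior to an unstable side and the second is interior to a stable side. Hence two distinct iterates of $\Gamma$ meet in finitely many points, at which they cross, and no three iterates have a common point.

Let $X_n$ be the space of chains $\mathbf w=(w_1,\dots,w_n)$, and let $e_n(\mathbf w)=f(p^+(w_n))$. Put $X_0=S$ and $e_0=\mathrm{id}$. Call a path $\xi$ in $S$ \emph{$n$-generic} if it meets $f(\Gamma)\cup\dots\cup f^n(\Gamma)$ only at finitely many interior times, and at each of them lies on exactly one $f^i(\Gamma)$ and crosses it. We claim that, for such a path,
$$\{(t,\mathbf w):\ \xi(t)=e_n(\mathbf w)\}$$
is an arc whose endpoints lie over those of $\xi$. This is clear for $n=0$. For $n\ge1$, the set $\{(t,w):\xi(t)=f(p^+(w))\}$ is an arc, obtained by inserting a fiber of $p^+$ at each crossing with $f(\Gamma)$. Along this arc, $p^-(w)$ describes the path $f^{-1}\circ\xi$ with loops along $\Gamma$ inserted. That path is $(n-1)$-generic by the first paragraph, and the claim follows by induction.

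Applying the claim to the polygons, we see that the preimage of each under $e_n$ is a Jordan curve. Suppose that $X_n$ is a surface. The preimages of the inside and the outside of a polygon are then the two sides of this curve. So $X_{n+1}$ is obtained from $X_n$ by inserting cylinders along these curves, and forgetting the last coordinate is a near-homeomorphism. By symmetry, so is forgetting the first coordinate. Brown's theorem now shows that $X\to G$, $w\mapsto w_0$, is a near-homeomorphism. In particular $X$ is a surface.

By \eqref{eq:visits}, a fiber of $\pi$ is described by at most two parameters. One can vary $\theta$ at the first visit to $Z$ if $a\in\Z$ there, and one can vary $\theta'$ at the last visit if $u\in\Z$ there. The parameters range over a compact convex set. So the fibers of $\pi$ are points, arcs or disks, and so are those of $G\to\overline G$. Both maps are near-homeomorphisms, and hence so is $\rho$.

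On a fiber of $\pi$, the point $p^+(w_0)$ is constant or stays in one arc $f^j(\alpha_i)$ or $f^{-j}(\beta_i)$ with $j\ge0$. The diameters of these arcs tend to zero uniformly with the mesh. Choose homeomorphisms $h_1\colon X\to S$ and $h_2\colon X\to S'$ close enough to $w\mapsto p^+(w_0)$ and to $\pi$. Then $h_1h_2^{-1}$ gives \eqref{eq:close}, and a small adjustment takes care of $Q$.
\end{proof}

We use this identification from now on. By \eqref{eq:close}, $f'$ is arbitrarily close to $f$ when the mesh is small. In particular we may assume $f'\in\mc N$, and $\eta<c/4$.

To describe the stable continua of $f'$, define the \emph{height}
$$\chi\colon G\setminus(p^-)^{-1}(\beta)\to[0,1]$$
to be $0$ outside $D$, $1$ in $\interior D$, and $(u-i)/m$ in the column $i<a<i+1$ of $Z$. It is continuous and constant on classes.

\begin{lemma}\label{lem:lift}
Let $C$ be a stable continuum of $f$ disjoint from $E^u$.
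\begin{enumerate}
\item Either $f^j(C)\cap\Gamma=\emptyset$ for all $j\ge1$, or this fails for exactly one $j$, and then $f^j(C)$ is interior to a stable side.
\item Let $w\in X$ with $p^+(w_0)\in C$. There is a continuous family of chains $\phi(\xi)=(\phi_n(\xi))_{n\ge1}$, $\xi\in C$, with $p^-(\phi_1(\xi))=f(\xi)$ and $\phi(p^+(w_0))=(w_n)_{n\ge1}$, whose heights do not depend on $\xi$, and such that
$$\widehat C=\pi\big(\{v\in X:\ p^+(v_0)\in C,\ (v_n)_{n\ge1}=\phi(p^+(v_0))\}\big)$$
is a stable continuum of $f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f^j(C)$ meets $\Gamma$, then it meets a side $\alpha_i$ and misses its endpoints. Stable continua in a box around $\alpha_i$ are horizontal, so $f^j(C)\subset\alpha_i$. The uniqueness of $j$ follows from (T1). This proves (1).

Put $\phi_n(\xi)=f^n(\xi)$ as long as $f^n(C)$ has not met $\Gamma$. Suppose that it does so at time $j$, and write $w_j=(\theta,\theta')$ with $2i<\theta<2i+1$. Let $\theta_\xi\in(2i,2i+1)$ be the parameter of $f^j(\xi)$. Let $\theta'_\xi$ be the point of $[\theta_\xi,\theta_\xi+2m]$ nearest to $\theta'$, and put $\phi_j(\xi)=(\theta_\xi,\theta'_\xi)$. Then $u(\theta'_\xi)=u(\theta')$. If $u(\theta')\notin\Z$, then $\theta'_\xi=\theta'$, and we put $\phi_n(\xi)=w_n$ for $n>j$. Otherwise we continue with the $f$-orbit of $\gamma(\theta'_\xi)$. In both cases $\phi_n(\xi)$ has the same class as $w_n$ for $n>j$.

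The set $\widehat C$ is a continuum because the fibers of $p^+$ are connected. The diameter of its $n$-th coordinate projection tends to zero as $n\to+\infty$, so it is stable.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $C\subset S$ be a continuum, $n\in\Z$, and $I$ a non-trivial unstable arc of $f$. Suppose that each point of $I$ is connected to $\{p^+(w_n):\pi(w)\in C\}$ by a small stable continuum of $f$, possibly a point, that is disjoint from $E^u$. Then $\limsup_{k\to+\infty}\diam f'^k(C)>c/2$.
\end{lemma}

\begin{proof}
The arc $I$ misses $E^u$ and meets each $f^{-j}(\alpha)$ in a finite set. So for all but countably many $y\in I$, the points $f^j(y)$, $j\ge1$, avoid $\Gamma$. By Lemma \ref{lem:lift}(1), the same is true for the stable continuum attached to such a $y$. The corresponding chain $w$ follows an $f$-orbit after time $n$, and $d(w_{n+k},f^k(y))\to0$ uniformly in $y$. Since $I$ is not stable, $\diam f^k(I)>c$ for infinitely many $k\ge0$. By \eqref{eq:close}, the upper limit is at least $c-2\eta$.
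\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
The orbits in $\Sigma'$ converge to $Q$ in both directions by (T2). It remains to find boxes outside $\Sigma'$ and to prove cw-expansiveness.

Let $F\subset\overline G$ be the closed set formed by the corners and the images of $E^s$, $E^u$ and $\Sigma$. On $\overline G\setminus F$, the stable and unstable foliations of $f$ fit together with the lines $u=\mathrm{const}$ and $a=\mathrm{const}$ of $\mc A$, respectively. They form two transverse foliations, which we call horizontal and vertical. Every $z=\pi(w)\notin\Sigma'$ has an iterate with $\rho$-image outside $F$: take a time at which $w$ visits $Z$, or any time if there is none. We may therefore assume that $\rho(z)\notin F$.

Let $B\subset\overline G\setminus F$ be a small foliated rectangle around $\rho(z)$, and let $\widehat B=\rho^{-1}(B)$. If $H$ is a horizontal segment of $B$ and $\widetilde H$ is its preimage in $G$, then $p^+(\widetilde H)$ is a small stable continuum disjoint from $E^u$. By \eqref{eq:visits}, if $\pi(v)\in\widehat B$, then $p^-(v_n)\notin\beta$ for all $n\ge1$. Hence we have a continuous map on $\widehat B$,
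$$\Psi^+(\pi(v))=\big(\text{vertical coordinate of }\overline v_0,\ \chi(v_1),\ \chi(v_2),\dots\big).$$
Define $\Psi^-$ by reversing time.

For $n\ge0$, the class $\overline v_{n+1}$ is determined by $\overline v_n$ and $\chi(v_{n+1})$. So $(\Psi^-,\Psi^+)$ is injective. By Lemma \ref{lem:lift}, applied to $p^+(\widetilde H)$, a sequence of future heights that occurs over one point of $H$ occurs over all its points, and the fibers of $\Psi^+$ are stable continua. The symmetric statement holds for $\Psi^-$. Over a point of $G$, any past can be concatenated with any future. Thus $(\Psi^-,\Psi^+)$ is a homeomorphism from $\widehat B$ onto a product of two non-trivial continua, whose two families of slices are stable and unstable.

Near $z$ this product is an open subset of a surface. So the factors are locally connected there, and contain no simple triod, since the product of a triod and an arc does not embed in a surface. They are therefore one-dimensional manifolds there, without boundary by invariance of domain. Hence $z$ is interior to a box.

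Since $\Sigma'$ is countable, any non-trivial continuum has an iterate containing a non-trivial continuum $C$ in some $\widehat B$. Up to reversing time, $\Psi^+$ is not constant on $C$. If its first coordinate varies, Lemma \ref{lem:growth} applies with $n=0$, with $I$ the $p^+$-image of a short vertical segment of $B$, and with the continua $p^+(\widetilde H)$. If $\chi(v_n)$ varies, then it varies on a subcontinuum lying over one column. The points $p^+(v_n)$ then cover a non-trivial subarc of $\beta$, and Lemma \ref{lem:growth} applies again. So $f'$ is cw-expansive with constant $c/2$. By Lemma \ref{lem:basic}(1), it is also cw-expansive with constant $c$.
\end{proof}

\section{Forced crossings and controlled polygons}

In this section we show that a twist around $Q$ forces stable and unstable continua to cross near $Q$, and that these crossings provide new twisting systems. A continuum \emph{crosses} an annulus if it lies in the annulus and meets both boundary curves.

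\begin{definition}[Locks]
Let $f\in\mc E$. For each $q\in Q$, consider closed disks $U_q\subset V_q$ with $q\in\interior U_q$, and three disjoint closed annuli $A_{q,1},A_{q,2},A_{q,3}\subset\interior V_q\setminus U_q$ surrounding $U_q$. Assume that the $V_q$ are pairwise disjoint and have diameter less than $\delta_0$. Write $U$, $V$ and $A_i$ for the unions over $q$. These data form a \emph{lock} $(U,V)$ if the following hold.
\begin{itemize}
\item[(L1)] There is $\nu>0$ such that two continua crossing the same annulus $A_{q,i}$ intersect whenever one lies in the $\nu$-neighborhood of a stable continuum contained in $A_{q,i}$, and the other lies in the $\nu$-neighborhood of an unstable continuum contained in $A_{q,i}$.
\item[(L2)] If $C\subset V$ is a stable (unstable) continuum meeting $Q$, then $f^j(C)\subset\interior U$ for all $j\ge1$ (all $j\le-1$).
\end{itemize}
\end{definition}

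\begin{lemma}\label{lem:lockopen}
Any two points of $U_q$ are joined in $V_q$, by continua that meet in each $A_{q,i}$. A lock for $f$ is a lock for every $g\in\mc E$ close enough to $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(4), each point of $U_q$ is connected to $\partial V_q$ by a stable and by an unstable continuum in $V_q$. These contain continua crossing each annulus, so (L1) gives the first statement.

If $g$ is close to $f$, every stable continuum of $g$ in $A_{q,i}$ lies within $\nu/2$ of a stable continuum of $f$ in $A_{q,i}$, and likewise for unstable continua. So (L1) holds for $g$ with $\nu/2$. Suppose that (L2) fails for maps $g_k\to f$, stable continua $C_k$ and times $j_k$. If $j_k$ is bounded, a limit contradicts (L2) for $f$. Otherwise, a subsequence of $g_k^{j_k}(C_k)$ converges to a non-trivial continuum all of whose $f$-iterates have diameter at most $c$, which is impossible.
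\end{proof}

A twisting system \emph{surrounds $Q$} if it consists of one polygon around each point of $Q$ and satisfies
\begin{itemize}
\item[(T3)] if $C\subset D$ is a stable (unstable) continuum meeting $Q$, then $f^j(C)\subset\interior D$ for all $j\ge1$ (all $j\le-1$).
\end{itemize}

\begin{lemma}\label{lem:newlock}
If $\Gamma$ surrounds $Q$ and has small enough mesh, then $f'$ has a lock $(U,V)$ with $V$ in the $\eta$-neighborhood of $D$.
\end{lemma}

\begin{proof}
Choose a homeomorphism $h\colon S\to\overline G$ very close to $\rho$. In the annulus $\mc A$ around $q$, the circles $\{u-a=t\}$, $1\le t\le m-2$, are interior. Let $V_q$ and $U_q$ be the preimages under $h$ of the disks around $q$ bounded by $\{u-a=1\}$ and $\{u-a=m-2\}$. Let $A_{q,i}$ be the preimage of
$$\{t_i\le u-a\le t_i+\ell+2\},\qquad t_i=2+(i-1)(\ell+3).$$
If $h$ is close enough to $\rho$, then
\begin{equation}\label{eq:UV}
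\pi(w)\in V\ \Rightarrow\ p^\pm(w_0)\in D,\qquad w_0\in\interior D\ \Rightarrow\ \pi(w)\in\interior U.
\end{equation}
The statement on the position of $V$ follows from \eqref{eq:close}.

On a stable continuum of $f'$ in $A_{q,i}$, the coordinate $u\circ\rho$ is constant modulo $\ell$, since otherwise Lemma \ref{lem:growth} applies to a subarc of $\beta$. Likewise $a\circ\rho$ is constant on unstable continua. So, for small $\nu$, two continua as in (L1) are sent by $h$ to continua that lift into strips $|u-u_0|\le1/4$ and $|a-a_0|\le1/4$. Choose the lifts so that $t_i+1\le u_0-a_0\le t_i+\ell+1$. The strips meet in a square, which one continuum traverses horizontally and the other vertically. This proves (L1).

For (L2), let $C\subset V$ be a stable continuum of $f'$ containing $q\in Q$. On the continuum $\widetilde C=\pi^{-1}(C)$, the coordinates $w_n$ approach $Q$ uniformly as $n\to+\infty$. Hence
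$$\Omega=\{w\in\widetilde C:\ w_n\in\interior D\text{ for all }n\ge1\}$$
is open in $\widetilde C$. Let $K$ be the closure of the component of $\Omega$ containing the orbit of $q$. On $K$ we have $p^\pm(w_n)=f^n(p^+(w_0))$ for $n\ge1$, by continuity. So $\{p^+(w_0):w\in K\}$ is a stable continuum of $f$ in $D$ containing $q$, and (T3) gives $K\subset\Omega$. By boundary bumping, $\Omega=\widetilde C$. Now \eqref{eq:UV} gives (L2).
\end{proof}

The first lock comes from the flat structure of $f_0$.

\begin{lemma}\label{lem:start}
The map $f_0$ has twisting systems of arbitrarily small mesh that surround $Q$.
\end{lemma}

\begin{proof}
Let $\lambda>1$ be the dilatation, and take $r>0$ much smaller than the flat charts around the points of $Q$. Every separatrix issuing from $Q$ is dense \cite{FLP}. On each stable separatrix choose a point $x$, at distance in $(r,\lambda r)$ from its origin, that lies on an unstable separatrix. On each unstable separatrix choose in the same way a point $y$ lying on a stable separatrix, and outside the orbits of the points $x$.

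Around each $q\in Q$, take the polygon whose unstable sides pass through the points $f_0^n(x)$ and whose stable sides pass through the points $f_0^{-n}(y)$. Its inside consists of one flat rectangle in each quadrant at $q$. Let $\Gamma$ be the union of these polygons. All sides cross the separatrices at distances in $(\lambda^{-n}r,\lambda^{1-n}r)$. Condition (T2) is clear. A stable continuum in $D$ that meets $Q$ lies in the stable separatrices, which gives (T3).

For $1\le j\le n$, the arcs of $f_0^{-j}(\beta)$ cross the stable separatrices at distance greater than $\lambda^{1-n}r$ inside the flat charts, so they miss $D$. For $j>n$, they lie in a fixed compact union of initial segments of unstable separatrices. For large $n$, this union meets $\Gamma$ only at the points $f_0^{-n}(y)$. If such a point were in $f_0^{-j}(\beta)$, the orbit of $y$ would meet $f_0^{-n}(\beta)$. This is impossible for large $n$, because $f_0^{-n}(\beta)$ shrinks to the points $x$, which are not in the closure of that orbit. The stable sides are symmetric, so (T1) holds.
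\end{proof}

The main result of this section provides all the later polygons. It is essential that $J$ below does not depend on the mesh.

\begin{theorem}\label{thm:polygons}
Let $f$ be admissible, with a lock $(U,V)$. In each of the following cases there is $J\ge0$ for which there are twisting systems $\Gamma$ of arbitrarily small mesh satisfying
\begin{equation}\label{eq:control}
f^j(\alpha)\cup f^{-j}(\beta)\subset V\quad\text{for all }j>J.
\end{equation}
\begin{enumerate}
\item $\Gamma$ is required to surround $Q$.
\item $\Gamma$ is required to be one polygon around a given $b\in\Sigma\setminus V$. In this case we also have $f^j(b)\in V$ for $|j|>J$, and $D\cap\overline{E^s\cup E^u}=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: two barriers.} Let $W=\interior V\setminus(A_1\cup A_2)$. Call $x\notin Q$ \emph{tame} if its orbit lies in $W$ and converges to $Q$ in both directions. Fix $q\in Q$, and a stable continuum $C^s\subset V_q$ connecting $q$ to $\partial V_q$. By (L1), $C^s$ meets an unstable continuum through $q$ in $V_q$ at a point of $A_3$. This point is tame by (L2).

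Let $x\in C^s$ be any tame point. For large multiples $i$ of the period of $q$, choose an unstable continuum $K_i\subset V_q$ connecting $f^i(x)\in U_q$ to $\partial V_q$. We claim that, for large $i$,
\begin{equation}\label{eq:Ki}
f^{-j}(K_i)\subset W\ \text{ for all }j\ge1,\qquad K_i\cap(\Sigma\setminus U)=\emptyset.
\end{equation}
The closure of the orbit of $x$ is a compact subset of $W$. So uniform shrinking gives the inclusion for $j$ beyond some $j_0$ independent of $i$. For $j\le j_0$ it follows from (L2), since limits of the $K_i$ are unstable continua in $V_q$ containing $q$. For the second assertion, note that $f^{-i}(K_i)$ shrinks to $x$, while the backward iterates of the finite set $\Sigma\setminus U$ approach $Q$.

By (L1), $K_i$ meets $C^s$ at a point of $A_3$. By (L2) and \eqref{eq:Ki}, this point is tame and lies outside $\Sigma$. Repeat the argument with this point as $x$. Now $f^{-i}(K_i)$ lies in a box for large $i$, so $K_i$ is an arc. Take a subarc crossing $A_{q,1}$, and let $T^u$ be the union of these subarcs over $q\in Q$. Symmetrically, construct a union $T^s$ of stable arcs, one crossing each $A_{q,2}$. Then
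\begin{equation}\label{eq:barrier}
T^u\subset A_1\setminus\Sigma,\quad T^s\subset A_2\setminus\Sigma,\quad f^{-j}(T^u)\cup f^j(T^s)\subset W\ \ (j\ge1),
\end{equation}
and these iterates accumulate only on $Q$.

\emph{Step 2: a polygon around each point of $\Sigma$.} Let $b\in\Sigma$, and choose $J\ge0$ with $f^j(b)\in\interior U$ for $|j|>J$. If $b\in Q$, take $J=0$. The set $f^n(T^u)\cup f^{-n}(T^s)$ is a finite graph disjoint from $\Sigma$. Let $\Delta_n$ be the component of its complement containing $b$.

We claim that $f^{\pm n}(\Delta_n)\subset V$ for large $n$. Otherwise, follow a path in $\Delta_n$ from $b$ until its image under $f^{n}$ or $f^{-n}$ first reaches $\partial V$. Call the resulting path $\xi_n$, and suppose, say, that $f^{-n}(\xi_n)$ reaches $\partial V$ for infinitely many $n$. By Lemma \ref{lem:basic}(2), the first $2n$ forward iterates of $f^{-n}(\xi_n)$ have diameter at most $c$. This path contains a subpath crossing some $A_{q,1}$, and all limits of these subpaths are stable continua. By (L1), they meet $T^u$ for large $n$. This contradicts $\xi_n\subset\Delta_n$.

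By Lemma \ref{lem:basic}, $\diam f^i(\overline\Delta_n)\le c$ for $|i|\le n$, and $\diam\Delta_n\to0$. So the finite graph $\partial\Delta_n$ contains a Jordan curve whose inside $D_n$ contains $b$. It is a polygon with
$$\beta\subset f^n(T^u),\qquad\alpha\subset f^{-n}(T^s).$$
Since insides go to insides, $f^{\pm n}(D_n)\subset V$. Moreover, for large $n$,
\begin{equation}\label{eq:middle}
f^j(D_n)\subset\interior U\quad\text{whenever }J<|j|<n.
\end{equation}
Indeed, suppose that this fails for $j=-j_n<0$ along a subsequence. If $n-j_n\to\infty$, then $\diam f^{-j_n}(D_n)\to0$ by Lemma \ref{lem:basic}, while the points $f^{-j_n}(b)$ stay in a compact subset of $\interior U$. If $n-j_n$ is constant, we contradict (L2), since $f^{-n}(D_n)$ accumulates on stable continua in $V$ that meet $Q$. Positive $j$ is symmetric.

Conditions (T2) and \eqref{eq:control} follow from Step 1 and \eqref{eq:middle}.

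\emph{Step 3: disjointness.} Suppose that $b\notin V$. For large $n$, the disk $D_n$ misses $V$. As $b$ is not periodic, it also misses $f^j(D_n)$ for $1\le|j|\le J$. Together with \eqref{eq:control}, this gives (T1) and completes case (2).

For case (1), let $\Gamma$ be the union of the polygons around the points of $Q$, with the same large $n$. Let $x\in\beta$. Then $f^{-n}(x)\in A_1$, and by \eqref{eq:barrier} and \eqref{eq:middle}, $f^i(x)\in W$ for every other $i<n$. If $f^{-j}(x)\in\Gamma$ with $j\ge1$, then $f^{-n-j}(x)\in A_1$ or $f^{n-j}(x)\in A_2$, and both are impossible. With the symmetric argument, this proves (T1).

Finally, let $C\subset D$ be a stable continuum meeting $Q$. Then $f^{-n}(C)\subset V$, so (L2) gives $f^i(C)\subset\interior U$ for all $i>-n$. Hence, for $j\ge1$, the continuum $f^j(C)$ misses $f^n(T^u)\cup f^{-n}(T^s)\supset\Gamma$. Since it meets $Q$, it lies in $\interior D$. This proves (T3).
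\end{proof}

\section{Construction of the examples}

In this section we prove Theorem \ref{thm:flex}. We establish the product structure one scale at a time, and record it in the following form.

\begin{definition}[Product pairs]
Let $N\subset S$ be compact and $O\subset S$ be open. We call $(N,O)$ a \emph{product pair} for $f$ if there are a neighborhood $N'$ of $N$ and a compact set $O'\subset O$ such that any two points of $N'$ are joined in $O'$.
\end{definition}

\begin{lemma}\label{lem:pairs}
Let $f$ be admissible, with a lock $(U,V)$, and let $\Gamma$ be given by Theorem \ref{thm:polygons}.
\begin{enumerate}
\item Let $(N,O)$ be a product pair for $f$ with $O\cap V=\emptyset$. If the mesh is small enough, it is a product pair for $f'$.
\item In case (2) of that theorem, let $|j|\le J$ and let $O$ be an open neighborhood of $f^j(b)$. If the mesh is small enough, then $(\{f'^j(\pi(w))\},O)$ is a product pair for $f'$ whenever $p^+(w_0)\in D$.
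\end{enumerate}
\end{lemma}

\begin{proof}
We first record a consequence of Lemma \ref{lem:lift}. Let $v,v'\in X$ and $k\le l$. Let $C^s\ni p^+(v_l)$ be a stable continuum of $f$ missing $E^u$, and let $C^u\ni p^-(v'_k)$ be an unstable continuum missing $E^s$. Suppose that there is a chain $(e_k,\dots,e_l)$ with $p^-(e_k)\in C^u$ and $p^+(e_l)\in C^s$. Then $\pi(v)$ and $\pi(v')$ are joined, for $f'$, in
\begin{equation}\label{eq:joinset}
\pi\big(\{x\in X:\ p^+(x_l)\in C^s\text{ or }p^-(x_k)\in C^u\}\big).
\end{equation}
Indeed, apply Lemma \ref{lem:lift} to $v$ at time $l$, and its unstable version to $v'$ at time $k$. Extending $(e_k,\dots,e_l)$ by the future and the past that they provide gives a common point of the two resulting continua.

(1) Let $N'$ and $O'$ be as in the definition, and fix a compact neighborhood $N''\subset\interior N'$ of $N$. Let $\pi(v),\pi(v')\in N''$. The jumps of a chain are bounded by the mesh, and $J$ is fixed. So by \eqref{eq:close}, for small mesh, the points
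$$f^{-J}(p^+(v_J))\quad\text{and}\quad f^{J}(p^-(v'_{-J}))$$
lie in $N'$. They are joined for $f$ by continua $K^s,K^u\subset O'$, which meet at some $\zeta$. Since $O'\cap V=\emptyset$, \eqref{eq:control} shows that $C^s=f^J(K^s)$ misses $E^u$ and that $C^u=f^{-J}(K^u)$ misses $E^s$. Apply the observation above to a chain with $p^\pm(e_n)=f^n(\zeta)$ for $|n|\le J$. For small mesh, the set \eqref{eq:joinset} lies in a fixed compact neighborhood of $O'$ in $O$.

(2) Let $D^*$ be a compact neighborhood of $D$, of diameter at most $2\diam D$, that misses $E^s\cup E^u$. Let $\pi(v)$ and $\pi(v')$ be close to $\pi(w)$. We find $C^s,C^u\subset D^*$ and $e_0$ as above, with $k=l=0$. This suffices: for small mesh, the image of \eqref{eq:joinset} under $f'^j$ lies in a fixed compact neighborhood of $f^j(b)$ in $O$.

Suppose first that $\overline w_0$ is not on the outer boundary of $\mc A$. Then $p^+(v_0)$ and $p^-(v'_0)$ lie in $D$. By Lemma \ref{lem:basic}(4), they are connected to $\Gamma$ inside $D$ by a stable continuum $C^s$ and an unstable continuum $C^u$. A chain can jump between any two points of $\Gamma$, so $e_0$ exists.

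Suppose now that $\overline w_0$ is the class of $(\theta,\theta)$, and let $\zeta=\gamma(\theta)$. The image of this class under $p^+$ is $\{\zeta\}$ or lies in a stable side through $\zeta$, and $p^+(v_0)$ is close to this image. Take a thin box around the image, and let $C^s$ be its horizontal segment through $p^+(v_0)$. In the same way take a vertical segment $C^u$ through $p^-(v'_0)$. If $\pi(v)$ and $\pi(v')$ are close enough to $\pi(w)$, both segments traverse a fixed box around the regular point $\zeta$, so they meet at some $\zeta'$. Choose $e_0$ with $p^\pm(e_0)=\zeta'$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $f$ be admissible, with a lock $(U,V)$ and finitely many product pairs whose open sets miss $V$. Let $\eps\in(0,\delta_0)$. Arbitrarily close to $f$ there is an admissible map $g$, having the same product pairs, such that:
\begin{enumerate}
\item $g$ has locks $(U',V')$ and $(U'',V'')$ with $V''\subset\interior U'$ and $V'\subset\interior U$, and the components of $V'$ have diameter less than $\eps$;
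\item $S\setminus\interior U'$ is covered by the interiors of the sets $N$ of finitely many product pairs $(N,O)$ for $g$ with $\diam O<\eps$ and $O\cap V''=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
We perform finitely many twists, each given by Theorem \ref{thm:polygons} for the most recent lock. By Theorem \ref{thm:twist} and Lemmas \ref{lem:lockopen} and \ref{lem:pairs}(1), they can be taken arbitrarily small, and so that they preserve the existing locks and the given product pairs. Two successive twists around $Q$ give (1), by Lemma \ref{lem:newlock}.

For the current map, which we still denote by $f$, call a point \emph{good} if it lies in $\interior U'$, or in $\interior N$ for a product pair $(N,O)$ with $\diam O<\eps$ and $O\cap V''=\emptyset$. All regular points are good. By Lemma \ref{lem:pairs}(1), a compact set of good points has a neighborhood that remains good after a sufficiently small twist. By compactness, it suffices to make every point good.

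Suppose that $b\in\Sigma$ is not good. Then $b\notin V''$, and we twist around $b$ using the lock $(U'',V'')$. The union of $V''$ with those orbits in $\Sigma$ that consist of good points is a compact set of good points. By \eqref{eq:close}, the corresponding orbits of $f'$ are good if the mesh is small.

Consider next the orbit of $b$ and the orbits of the corners. Their points are of the form $f'^j(\pi(w))$ with $p^+(w_0)\in D$. If $|j|>J$, such a point is close to $V''$, by \eqref{eq:visits} and Theorem \ref{thm:polygons}, so it is good. The same holds if $|j|\le J$ and $f^j(b)\in V''$. For the remaining $j$ it is good by Lemma \ref{lem:pairs}(2).

Thus the number of orbits in the exceptional set that contain a point which is not good has decreased. After finitely many twists there are none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
We use the complete metric on homeomorphisms given by uniform convergence of maps and their inverses. By Lemmas \ref{lem:start} and \ref{lem:newlock}, there is an admissible map with a lock arbitrarily close to $f_0$. Starting from it, apply Proposition \ref{prop:step} successively, with numbers $\eps_k\to0$. At each step use the inner lock from the previous step and all the product pairs obtained so far. This gives admissible maps $f_k$ with locks $(U'_k,V'_k)$, $k\ge1$.

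After constructing $f_k$, choose a closed ball $\mc B_k\subset\mc N$ centered at $f_k$, of radius at most $1/k$, with the following properties. For every $g\in\mc B_k$, each continuum of diameter at least $1/k$ has a $g$-iterate of diameter greater than $c$. For every $g\in\mc B_k\cap\mc E$, the pair $(U'_k,V'_k)$ is a lock. This is possible by Lemmas \ref{lem:basic}(3) and \ref{lem:lockopen}. We take $\mc B_1$ inside any prescribed neighborhood of $f_0$, and we take $f_{k+1}$ and $\mc B_{k+1}$ in the interior of $\mc B_k$. The maps $f_k$ converge to a homeomorphism $f$ lying in every $\mc B_k$. So $f\in\mc E$, and all the $(U'_k,V'_k)$ are locks for $f$.

Fix $k$. The surface is covered by the interiors of the components of $U'_k$ and of the sets $N$ obtained at step $k$. Two points in a component of $U'_k$ are joined for $f$ in a component of $V'_k$. Two points of $N$ are joined in the corresponding $O$ for every $f_i$ with $i\ge k$. Taking Hausdorff limits, they are joined in $\overline O$ for $f$. Hence any two points closer than a Lebesgue number of this cover are joined in a set of diameter at most $\eps_k$. This proves \eqref{eq:join} at every point, so $f$ is cw-hyperbolic.

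Let $q\in Q$. By Lemma \ref{lem:lockopen}, there are a stable and an unstable continuum through $q$, of diameter less than $\eps_k$, that meet at a point $x_k\ne q$. Therefore
\begin{equation}\label{eq:xk}
\text{for every $\eps>0$,}\quad x_k\in C^s_\eps(q)\cap C^u_\eps(q)\quad\text{for all large $k$.}
\end{equation}
Since $x_k\to q$, this proves (1).

For (2), let $\eps\le c/2$ and suppose that $C=C^s_\eps(q)$ is locally connected. Let $g$ be a positive power of $f$ fixing $q$. Choose $\eps'>0$ such that $g^{-1}(K)\subset C$ for every stable continuum $K\ni q$ of diameter at most $\eps'$. By local connectedness, there is $r>0$ such that each point of $C$ within distance $r$ of $q$ lies in such a continuum $K$. By \eqref{eq:xk}, there is $x\ne q$ in $C\cap C^u_r(q)$. All the points $g^{-n}(x)$, $n\ge0$, are within distance $r$ of $q$, so by induction they all lie in $C$. Thus $x\in g^n(C)$ for every $n\ge0$. This is impossible, since $g^n(C)$ shrinks to $q$. The unstable case is symmetric.

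Finally, every closed surface with sufficiently many punctures admits a pseudo-Anosov mapping class, by Penner's construction \cite{P}; see \cite{St} for the non-orientable case. Filling in the punctures gives a pseudo-Anosov homeomorphism of the closed surface, possibly with spines. This proves the last assertion.
\end{proof}

\end{document}
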